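\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand\cH{{\mathcal H}}
\newcommand\F{{\mathbb F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{The maximum cop number of uniform hypergraphs\\ with given number of vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \textit{cop number} of a connected hypergraph is the least number of cops that can catch a robber when all pieces move along the edges. We study the largest cop number $c(n,k)$ of a connected $k$-uniform hypergraph on $n$ vertices. Erde, Kang, Lehner, Mohar and Schmid proposed $c(n,k)=O(\sqrt{n/k})$ as the hypergraph version of Meyniel's conjecture. We disprove their conjecture by showing that
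$$c(n,k)=\Omega\left(\min\left\{n^{1/2},\ n^{3/5}k^{-2/5},\ n/k\right\}\right).$$
In particular, $\Omega(\sqrt n)$ cops may be needed for every $k\le n^{1/4}$. We also determine the order of magnitude of $c(n,k)$ for all $k\ge n^{2/3+\varepsilon}$. It is $(n/k)\ln n$ as long as $k\le n/2$, so in the worst case moving cops save only a constant factor over a dominating set.
\end{abstract}

\section{Introduction}

This paper is about how the number of cops needed to catch a robber in a hypergraph depends on the number of vertices and on the size of the edges.

Large edges make a hypergraph easy to guard, since a guard controls every edge through its vertex. The extremal question is how quickly the number of guards must fall as the edges grow. For guards that stand still, this is a question about the domination number, and it was studied by Bujt\'as, Patk\'os, Tuza and Vizer \cite{BPTV}. We consider guards that move.

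The game of \textit{Cops and Robber} is due to Quilliot \cite{Q} and to Nowakowski and Winkler \cite{NW}, and the version with several cops to Aigner and Fromme \cite{AF}. First $t$ cops, and then a robber, are placed on the vertices of a connected graph $G$. The two sides move alternately and with full information, the cops first. In a move, each piece of the moving side stays where it is or goes to an adjacent vertex. The cops win if one of them ever shares a vertex with the robber. The least $t$ for which they can force this is the \textit{cop number} $c(G)$. Meyniel conjectured (see \cite{F}, and \cite{BB} for a survey) that $c(G)=O(\sqrt n)$ if $G$ has $n$ vertices. The incidence graphs of projective planes show that this would be best possible \cite{P}. The conjecture holds for random graphs \cite{PW}, and the general bound $n2^{-(1-o(1))\sqrt{\log_2 n}}$ was proved in \cite{LP,SS}.

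In a hypergraph $\cH$, a piece may go from $u$ to $v$ if some edge contains both of them (see \cite{EKLMS,SBLS}). Thus the game is played on the \textit{$2$-section} of $\cH$, the graph obtained by turning every edge into a clique, and $c(\cH)$ is the cop number of this graph. For $2\le k\le n$, let $c(n,k)$ be the maximum of $c(\cH)$ over all connected $k$-uniform hypergraphs $\cH$ on $n$ vertices.

Erde, Kang, Lehner, Mohar and Schmid \cite{EKLMS} observed that blowing up the vertices of a graph gives $c(n,k)=\Omega(\sqrt{n/k})$. They conjectured (Conjecture~1.4 in \cite{EKLMS}) that this is the truth, that is,
\begin{equation}\label{eq:conj}
c(n,k)=O\left(\sqrt{n/k}\right).
\end{equation}
As evidence, they proved the bound $O(\sqrt{n/k}\,\ln n)$ for random $k$-uniform hypergraphs in a broad range of the parameters. Dias \cite{D} recently obtained the bound $O(\sqrt{n/k})$ for a class of expanding hypergraphs and deduced it for random hypergraphs in a range of the parameters. We know of no earlier lower bound on $c(n,k)$ of larger order than the blow-up bound.

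Our first theorem shows that \eqref{eq:conj} is false, and that it fails by a power of $n$ whenever $k=n^\alpha$ with $0<\alpha<1$.

\begin{theorem}\label{thm:main}
For all $2\le k\le n$ we have
$$c(n,k)\ge 2^{-14}\cdot
\begin{cases}
n^{1/2} & \text{if } k\le n^{1/4},\\
n^{3/5}k^{-2/5} & \text{if } n^{1/4}\le k\le n^{2/3},\\
n/k & \text{if } k\ge n^{2/3}.
\end{cases}$$
\end{theorem}

Since $c(n,k)\le c(n,2)$, the first line is sharp up to a constant factor if Meyniel's conjecture is true. The third line is close to the bound given by cops who simply occupy a dominating set. For $2\le k<n$ put
$$f(n,k):=\frac{\ln n}{\ln\frac{n}{n-k}}.$$
We always have $1\le f(n,k)\le \frac nk\ln n$, and $f(n,k)\ge \frac n{2k}\ln n$ if $k\le n/2$. The next proposition is the standard probabilistic estimate for the domination number.

\begin{proposition}\label{prop:dom}
For all $2\le k<n$ we have $c(n,k)\le f(n,k)+1$.
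\end{proposition}

\begin{proof}
Let $\cH$ be a connected $k$-uniform hypergraph on $n$ vertices, and place $t=\lfloor f(n,k)\rfloor+1$ cops independently and uniformly at random. Every vertex lies in an edge, so the expected number of vertices sharing no edge with a cop is at most $n(1-k/n)^t<1$. Hence there is a placement from which the cops win in their first move.
\end{proof}

It turns out that for large edges this trivial strategy is optimal up to a constant factor. To describe the extreme end of the range more precisely, let $n_c(k,\gamma)$ be the least number of vertices of a connected $k$-uniform hypergraph with cop number at least $\gamma$.

\begin{theorem}\label{thm:large}
\textbf{(a)} For every $\varepsilon>0$ there is a $\beta>0$ such that for all $n^{2/3+\varepsilon}\le k<n$ we have
$$\beta f(n,k)\le c(n,k)\le 2f(n,k).$$
In particular, $c(n,k)=\Theta\left(\frac nk\ln n\right)$ for $n^{2/3+\varepsilon}\le k\le n/2$.

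\textbf{(b)} For every $\gamma\ge2$ and all sufficiently large $k$ we have
$$k+k^{1-1/\gamma}\le n_c(k,\gamma)\le k+5k^{1-1/\gamma}.$$
\end{theorem}

Our constructions start from the one in \cite{BPTV}. There, large classes of vertices make up the bulk of every edge, and a small set of further vertices, which we call \textit{witnesses}, is attached to the classes according to non-incidence in a projective space. Any $\gamma-1$ vertices of the bulk leave some witness undominated. Each witness lies in a single edge, however, so a robber who stands on it is easily trapped. We modify the construction in two ways. We join the witnesses to each other, so that the robber can travel on them. We also cut the bulk into many cliques with no edges between them, so that a cop needs two moves to get from one clique to another, while the robber reaches the neighborhood of a new clique in one move. Theorem~\ref{thm:main} uses the division into bulk and witnesses, and Theorem~\ref{thm:large} uses the projective space as well.

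Cops standing on witnesses are handled by the common-neighbor count of Aigner and Fromme \cite{AF}. The uncolored graph in Section~\ref{sec:main} is a part of the incidence graph of an affine plane; for cop numbers of such graphs see \cite{BB,BoBu}.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:large} in Section~\ref{sec:large}. In Section~\ref{sec:final} we list what remains open and describe the unbounded functions $k=k(n)$ for which \eqref{eq:conj} fails.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

It is convenient to work with graphs. We write $N[u]$ for the closed neighborhood of $u$. For $k\ge 2$, call a graph \textit{$k$-thick} if it is connected, has at least one edge, and each of its edges lies in a clique of $k$ vertices. The $2$-section of a connected $k$-uniform hypergraph is $k$-thick. Conversely, a $k$-thick graph is the $2$-section of the hypergraph formed by its $k$-cliques. So $c(n,k)$ is the largest cop number of a $k$-thick graph on $n$ vertices.

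We need two routine facts. The first is an instance of the retract argument of \cite{BI}.

\begin{lemma}\label{lem:basic}
Let $G$ be a $k_0$-thick graph on $n_0$ vertices.

\textbf{(i)} We have $c(n,k)\ge c(G)$ for all $n\ge n_0$ and $2\le k\le k_0$.

\textbf{(ii)} If, for some vertex $w$, the robber can evade $t$ cops who all start at $w$, then $c(G)>t$.
\end{lemma}

\begin{proof}
Clearly $G$ is $k$-thick. Take a vertex $u$ and add a new vertex $u'$ joined to all of $N[u]$. The new graph is again $k$-thick. Its cop number is at least $c(G)$, because the robber can stay in $G$ and treat every cop at $u'$ as if it were at $u$. Repeating this proves \textbf{(i)}.

If $t$ cops had a winning strategy, then $t$ cops starting at $w$ could first walk to its initial position and then follow it. This proves \textbf{(ii)}.
\end{proof}

The next lemma turns an edge-colored graph into a thick graph. The coloring $\chi$ is not proper. We write $C(u)$ for the set of colors that appear on the edges at $u$.

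\begin{lemma}\label{lem:color}
Let $q,s\ge2$, and let $B$ be a connected graph with an edge-coloring $\chi$ that uses $r$ colors and has the following properties.
\begin{itemize}
\item[(P1)] For every vertex $u$ we have $|C(u)|=s$, and each color of $C(u)$ appears on exactly $q$ edges at $u$.
\item[(P2)] Any two distinct vertices have at most one common neighbor.
\item[(P3)] For every vertex $u$, the sets $C(v)\setminus\{\chi(uv)\}$, where $v$ runs over the neighbors of $u$, are pairwise disjoint.
\end{itemize}
Then for every $k\ge2$ there is a $k$-thick graph $G$ with $|V(B)|+rk$ vertices and $c(G)\ge sq/24$.
\end{lemma}

\begin{proof}
For each color $K$, add to $B$ a clique $A_K$ of $k$ new vertices, and join $A_K$ completely to all $u\in V(B)$ with $K\in C(u)$. No other edges are added. The resulting graph $G$ is connected. It is $k$-thick, since every edge of $G$ lies in a clique of the form $A_{\chi(uv)}\cup\{u,v\}$.

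Let $t<sq/24$ be a positive integer, and consider a placement of $t$ cops. Call a color $K$ \textit{occupied} if there is a cop in $A_K$. Call it \textit{exposed} if it is occupied or there is a cop at some $u\in V(B)$ with $K\in C(u)$. At most $ts$ colors are exposed, and a color that is not exposed cannot be occupied after the next move of the cops. Call $u\in V(B)$ \textit{safe} if there is no cop in $N[u]$ and at least $(s-1)/2$ colors of $C(u)$ are not exposed.

\begin{claim}\label{clm:step}
If $u$ is safe, then after any move of the cops there is no cop at $u$, and some neighbor of $u$ in $B$ is safe.
\end{claim}

\begin{proof}[Proof of Claim \ref{clm:step}]
After the move, there is no cop at $u$, and at least $(s-1)/2$ colors of $C(u)$ are unoccupied. From now on we refer to the new placement. Let $Y$ be the set of neighbors $v$ of $u$ in $B$ for which $\chi(uv)$ is unoccupied. By (P1),
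$$|Y|\ge \frac{q(s-1)}2\ge \frac{qs}4>6t.$$
For $v\in Y$ put $C'(v):=C(v)\setminus\{\chi(uv)\}$. These sets have $s-1$ elements each, and they are pairwise disjoint by (P3).

A cop in $A_K$ is adjacent to a vertex $v\in Y$ only if $K\in C'(v)$, and this holds for at most one $v$. A cop at $w\in V(B)\setminus\{u\}$ lies in $N[v]$ only if $v=w$ or $v$ is a common neighbor of $u$ and $w$ in $B$. By (P2) this holds for at most two $v$. Therefore $N[v]$ contains a cop for at most $2t$ vertices $v\in Y$.

Since the sets $C'(v)$ are disjoint, the number of $v\in Y$ for which more than half of $C'(v)$ is exposed is at most
$$\frac{ts}{(s-1)/2}\le 4t.$$
Every remaining vertex of $Y$ is safe, and there is at least one.
\end{proof}

Let all cops start at one vertex of some $A_K$, so that $K$ is the only exposed color. Any vertex of $B$ is joined to two of its neighbors by edges of color different from $K$. By (P3), one of these neighbors $v$ has $K\notin C(v)$, and so it is safe. The robber starts there, and by Claim~\ref{clm:step} he can move to a safe vertex in every round. Lemma~\ref{lem:basic}\textbf{(ii)} gives $c(G)>t$, and hence $c(G)\ge sq/24$.
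\end{proof}

We obtain suitable colorings by cutting an affine plane of square order into subplanes. Let $q$ be a prime power and $2\le s\le q$. Let $F=\F_{q^2}$, and let $E\subset F$ be its subfield of order $q$. Choose a set $R\subset F$ of $s$ elements from distinct additive cosets of $E$, and put $X:=R+E$. For $x\in X$, let $\bar x$ be the element of $R$ with $x-\bar x\in E$.

The bipartite graph $B$ has two disjoint copies of $X\times F$ as its classes. We call their elements \textit{points} $(x,y)$ and \textit{lines} $(a,b)$. They are adjacent if $y=ax+b$, and then the edge receives the color
$$\big(\bar x,\ \bar a,\ y-\bar ax+E\big)\in R\times R\times (F/E).$$
Thus $B$ has $2sq^3$ vertices, and at most $s^2q$ colors are used. If $y=ax+b$, then
$$y-\bar ax=(a-\bar a)\bar x+b+(a-\bar a)(x-\bar x),$$
and the last term belongs to $E$. So the same color can also be written as
$$\big(\bar x,\ \bar a,\ (a-\bar a)\bar x+b+E\big).$$

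Let us check the three properties. The neighbors of a point are indexed by $a\in X$, and by the first formula the color of the edge depends only on $\bar a$. The neighbors of a line are indexed by $x\in X$, and by the second formula the color depends only on $\bar x$. In both cases the color also determines this element of $R$. This gives (P1). Property (P2) holds because two points are on at most one line and two lines have at most one common point.

For (P3), fix a color $K=(\rho,\sigma,Z)$. We have to show that every vertex $u$ has at most one neighbor $v$ with $K\in C(v)\setminus\{\chi(uv)\}$.

\medskip
\textsc{Case I}: $u=(x,y)$ is a point.

Such a neighbor $v=(a,b)$ has $a=\sigma+e$ with $e\in E$, and $b=y-ax$. Moreover $\rho\ne\bar x$, since the only color in $C(v)$ with first coordinate $\bar x$ is $\chi(uv)$. By the second formula, $Z$ contains
$$e\rho+b=e(\rho-x)+y-\sigma x.$$
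If this held for two different values of $e$, then subtracting would give $\rho-x\in E$, contrary to $\rho\neq\bar x$.

\medskip
\textsc{Case II}: $u=(a,b)$ is a line.

Such a neighbor $v=(x,y)$ has $x=\rho+e$ with $e\in E$, and $y=ax+b$. Moreover $\sigma\ne\bar a$, since the only color in $C(v)$ with second coordinate $\bar a$ is $\chi(uv)$. By the first formula, $Z$ contains
$$y-\sigma x=e(a-\sigma)+(a-\sigma)\rho+b.$$
Two different values of $e$ would give $a-\sigma\in E$, contrary to $\sigma\ne\bar a$.

\medskip
Properties (P1)--(P3) pass to every component of $B$. Applying Lemma~\ref{lem:color} to a component, and then Lemma~\ref{lem:basic}\textbf{(i)}, we obtain
\begin{equation}\label{eq:sq}
c(n,k)\ge \frac{sq}{24}\qquad\text{whenever}\qquad 2sq^3+s^2qk\le n .
\end{equation}

It remains to choose the parameters. Define real numbers $s_0,q_0$ by
$$(s_0,q_0):=
\begin{cases}
\big(n^{1/4},\ n^{1/4}\big) & \text{if } k\le n^{1/4},\\
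\big(n^{2/5}k^{-3/5},\ (nk)^{1/5}\big) & \text{if } n^{1/4}\le k\le n^{2/3},\\
\big(1,\ n/k\big) & \text{if } k\ge n^{2/3}.
\end{cases}$$
In all three cases
$$1\le s_0\le q_0,\qquad s_0q_0^3\le n,\qquad s_0^2q_0k\le n,$$
and the theorem asserts that $c(n,k)\ge 2^{-14}s_0q_0$. This is trivial if $q_0<32$. Otherwise, let $q$ be the power of $2$ with $q_0/16<q\le q_0/8$, and let $s:=\max\{2,\lfloor s_0/16\rfloor\}$. Then $2\le s\le q$ and $s_0/32\le s\le 2s_0$, so
$$2sq^3+s^2qk\le \frac n{128}+\frac n2<n.$$
Now \eqref{eq:sq} gives $c(n,k)\ge s_0q_0/(32\cdot16\cdot24)>2^{-14}s_0q_0$. \qed

\section{Hypergraphs with large edges}\label{sec:large}

In the previous section, a cop in $A_K$ dominates every witness attached to $A_K$. To gain the logarithmic factor in Theorem~\ref{thm:large}, we give each clique the linear structure used in \cite{BPTV}. Each witness now misses a hyperplane of the clique, so the robber can pass a clique that contains several cops.

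\subsection{Cliques with hyperplanes}

\begin{lemma}\label{lem:blocks}
Let $p$ be a prime power, let $r,g,b$ be positive integers, and put
$$h:=4g,\qquad k_0:=(p-1)^2p^{h-2}b.$$
Then there is a $k_0$-thick graph $G$ with at most $8r^3p^{3h}+rp^hb$ vertices and $c(G)>rg/4$.
\end{lemma}

\begin{proof}
Let $W=\F_p^h$, and let $\Phi$ be the set of nonzero linear functionals on $W$. Let $Q$ be a field whose order is a power of $2$ with $rp^h\le|Q|<2rp^h$. Fix a surjection
$$Q\to\{1,\dots,r\}\times\Phi,\qquad j\mapsto(\pi(j),\varphi_j).$$
The graph $G$ is defined as follows.
\begin{enumerate}
\item There are $r$ disjoint cliques $A_1,\dots,A_r$, with no edges between them. Each has $p^hb$ vertices, labeled by vectors of $W$ so that every label occurs $b$ times.
\item The remaining vertices, the \textit{witnesses}, are the triples $(i,j,z)\in Q^3$.
\item The witness $(i,j,z)$ is joined to those vertices of $A_{\pi(i)}\cup A_{\pi(j)}$ whose label $w$ satisfies $\varphi_j(w)\ne0$.
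\item The \textit{successors} of $(i,j,z)$ are the witnesses $(j,l,z+il)$ with $l\in Q$. Two distinct witnesses are joined if one is a successor of the other.
\end{enumerate}
The number of vertices is as stated. Every witness has a neighbor in one of the cliques, and any two of the cliques have a common neighboring witness, so $G$ is connected.

Any two functionals in $\Phi$, equal or not, are simultaneously nonzero on at least $(p-1)^2p^{h-2}$ vectors. Hence a witness $(i,j,z)$ and any of its successors have at least $k_0$ common neighbors in the clique $A_{\pi(j)}$. Also, a witness that has a neighbor in $A_\kappa$ has at least $k_0$ neighbors there, and $|A_\kappa|\ge k_0$. So $G$ is $k_0$-thick.

\begin{claim}\label{clm:three}
If $u$ and $u'$ are distinct witnesses, then $N[u']$ contains at most three successors of $u$.
\end{claim}

\begin{proof}[Proof of Claim \ref{clm:three}]
Write $u=(i,j,z)$ and $u'=(i',j',z')$, and let $v=(j,l,z+il)\in N[u']$. If $v=u'$, then $l=j'$. If $u'$ is a successor of $v$, then $l=i'$. If $v$ is a successor of $u'$, then $j'=j$ and $z'+i'l=z+il$. In this last case $(i',z')\ne(i,z)$, so the equation has at most one solution $l$.
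\end{proof}

Let $t:=\lfloor rg/4\rfloor$; we may assume $t\ge1$. Given a placement of $t$ cops, the \textit{load} of $\kappa\in\{1,\dots,r\}$ is the number of cops that are in $A_\kappa$ or at a witness $(i,j,z)$ with $\kappa\in\{\pi(i),\pi(j)\}$. The load bounds the number of cops in $A_\kappa$, both now and after the next move of the cops. Call $\kappa$ \textit{light} if its load is at most $g$. The loads add up to at most $2t\le rg/2$, so more than $r/2$ indices are light. Call a witness $u=(i,j,z)$ \textit{safe} if there is no cop in $N[u]$ and $\pi(j)$ is light.

Suppose that the robber is at a safe witness $u=(i,j,z)$, and let the cops move. Afterwards there is no cop at $u$, and there are at most $g$ cops in $A_{\pi(j)}$. We show that $u$ has a successor which is safe in the new placement.

Let $\kappa$ be light in the new placement. There are at most $2g$ cops in $A_{\pi(j)}\cup A_\kappa$. The number of $\varphi\in\Phi$ that vanish on the labels of all their vertices is therefore at least
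$$p^{h-2g}-1\ge 4^g-1\ge 3g.$$
For each such pair $(\kappa,\varphi)$, choose $l\in Q$ with $(\pi(l),\varphi_l)=(\kappa,\varphi)$. Then $\pi(l)$ is light, and the successor $(j,l,z+il)$ is adjacent to no cop in $A_1\cup\dots\cup A_r$. Different pairs give different successors, so we obtain more than $3rg/2$ of them. By Claim~\ref{clm:three}, the cops standing on witnesses rule out at most $3t\le 3rg/4$ of these. Any remaining successor is safe, and the robber moves to it, or stays if it is $u$ itself.

Finally, let all cops start at a vertex of $A_1$ with label $0$. This vertex is adjacent to no witness, so every witness $(i,j,z)$ with $\pi(j)$ light is safe. Thus the robber has a safe starting vertex, and Lemma~\ref{lem:basic}\textbf{(ii)} gives $c(G)\ge t+1>rg/4$.
\end{proof}

\subsection{Choosing the parameters: the proof of Theorem \ref{thm:large}}

We begin with \textbf{(a)}. The upper bound follows from Proposition~\ref{prop:dom} and $f(n,k)\ge1$. For the lower bound we may assume that $\varepsilon<1/3$. We may also assume that $n$ is large in terms of $\varepsilon$, since $c(n,k)\ge1$. We apply Lemma~\ref{lem:blocks}, followed by Lemma~\ref{lem:basic}\textbf{(i)}.

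\medskip
\textsc{Case I}: $k\le n/16$.

Take
$$p=2,\qquad r=\left\lfloor\frac n{16k}\right\rfloor,\qquad g=\left\lfloor\frac\varepsilon8\log_2n\right\rfloor,\qquad b=\left\lceil\frac{4k}{2^h}\right\rceil,$$
where $h=4g$. Then $k_0=2^{h-2}b\ge k$. We have $2^h\le n^{\varepsilon/2}\le k$ and $r\le n^{1/3-\varepsilon}$, so the number of vertices is at most
$$8r^32^{3h}+r(4k+2^h)\le 8n^{1-3\varepsilon/2}+\frac{5n}{16}\le n.$$
Since $r\ge n/(32k)$ and $g\ge\frac{\varepsilon}{16}\ln n$, we obtain
$$c(n,k)>\frac{rg}4\ge\frac{\varepsilon}{2048}\cdot\frac nk\ln n\ge\frac\varepsilon{2048}f(n,k).$$

\medskip
\textsc{Case II}: $k>n/16$.

Put $m:=n-k$, and let $p$ be the power of $2$ with $8n/m\le p<16n/m$. As $n/m>16/15$, we have $\ln p<44\ln(n/m)$. Let
$$g:=\left\lfloor\frac{\ln n}{14\ln p}\right\rfloor .$$
We claim that $c(n,k)\ge g/4$. For this we may assume $g\ge1$. With $h=4g$ we have $32n/m\le4p\le p^{2g}$, and therefore
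$$8p^{3h}=8p^{12g}\le \frac{8n}{p^{2g}}\le \frac m4 .$$
Take $r=1$ and $b=\lfloor(n-m/4)/p^h\rfloor$. Then the graph of Lemma~\ref{lem:blocks} has at most $n$ vertices. Moreover $p^hb\ge n-m/2$, whence
$$k_0\ge\Big(1-\frac2p\Big)\Big(n-\frac m2\Big)\ge n-\frac m2-\frac{2n}p\ge n-\frac{3m}4\ge k.$$
This proves the claim. Consequently
$$c(n,k)\ge\max\Big\{1,\frac g4\Big\}\ge\frac{g+1}8>\frac{\ln n}{112\ln p}>\frac{f(n,k)}{5000},$$
and the proof of \textbf{(a)} is complete.

\bigskip
We turn to \textbf{(b)}. By Theorem~1.1 of \cite{BPTV}, a $k$-uniform hypergraph without isolated vertices whose domination number is at least $\gamma\ge2$ has at least $k+k^{1-1/\gamma}$ vertices. The cop number never exceeds the domination number, so the lower bound follows.

For the upper bound, fix $\gamma$, let $k\to\infty$, and choose a prime $p=(1+o(1))(k/\gamma)^{1/\gamma}$. The projective space $PG(\gamma-1,p)$ has $P=(p^\gamma-1)/(p-1)$ points and equally many hyperplanes. Each hyperplane contains $P'=(p^{\gamma-1}-1)/(p-1)\le P/p$ points. Any set of at most $\gamma-1$ points lies in a hyperplane, and any set of at most $\gamma-2$ points lies in at least $p+1$ hyperplanes.

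Let $A$ be a clique of
$$M:=\left\lceil\frac{k+2P'}{1-2/p}\right\rceil$$
vertices, labeled by the points as evenly as possible. For each hyperplane $U$, add an independent set $T_U$ of $\gamma$ witnesses, which we call a \textit{fiber}. Join $T_U$ completely to the vertices of $A$ whose label is not in $U$. Finally, put a perfect matching between every two fibers, and call the resulting graph $G$.

At most $P'(M/P+1)\le M/p+P'$ vertices of $A$ have their label in a given hyperplane. So any two witnesses have at least $M-2M/p-2P'\ge k$ common neighbors in $A$, and $G$ is $k$-thick. We have $P'=o(k/p)$ and $\gamma P=(1+o(1))k/p$. Hence, for large $k$,
$$|V(G)|=M+\gamma P=k+(3+o(1))\frac kp=k+(3+o(1))\gamma^{1/\gamma}k^{1-1/\gamma}\le k+5k^{1-1/\gamma},$$
where we used $3\gamma^{1/\gamma}<4.4$.

\begin{claim}\label{clm:match}
For large $k$ the matchings can be chosen with the following property. Let $u$ be a witness, let $Z$ be a set of at most $\gamma-1$ witnesses with $u\notin Z$, and let $S$ be a set of at most $\gamma-2$ points. Then there are a hyperplane $U\supseteq S$ and a neighbor $v\in T_U$ of $u$ such that $N[v]\cap Z=\emptyset$.
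\end{claim}

\begin{proof}[Proof of Claim \ref{clm:match}]
Choose the matchings independently and uniformly at random, and fix $u$, $Z$ and $S$. At least $p+1-\gamma$ hyperplanes $U\supseteq S$ have a fiber disjoint from $Z\cup\{u\}$. Consider one of them, and let $v$ be the neighbor of $u$ in $T_U$.

The only neighbor of $v$ in the fiber of $u$ is $u$ itself. In each of the other fibers that meet $Z$, the neighbor of $v$ is uniformly distributed, independently for different fibers. It avoids $Z$ with probability at least $1/\gamma$, since $|Z|<\gamma$. So $N[v]\cap Z=\emptyset$ with probability at least $\gamma^{-\gamma}$.

This event depends only on the matchings between $T_U$ and the fibers that meet $Z\cup\{u\}$. The events for different $U$ are therefore independent, and all of them fail with probability at most $(1-\gamma^{-\gamma})^{p+1-\gamma}$. The number of triples $(u,Z,S)$ is polynomial in $p$, so the union bound proves the claim.
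\end{proof}

We show that against $\gamma-1$ cops the robber can end each of his turns at a witness $u$ with no cop in $N[u]$. If all cops start at one vertex of $A$, he starts in the fiber of a hyperplane that contains its label. Now suppose that he is at such a witness $u$ and the cops have moved. None of them is at $u$.

If all cops are in $A$, then the labels of their vertices lie in some hyperplane $U$. The robber moves to his neighbor in $T_U$, or stays if $u\in T_U$. Otherwise at most $\gamma-2$ cops are in $A$. He then applies Claim~\ref{clm:match}, with $S$ the set of labels of their vertices and $Z$ the set of occupied witnesses, and moves to $v$. By Lemma~\ref{lem:basic}\textbf{(ii)} we get $c(G)\ge\gamma$, which proves \textbf{(b)}. \qed

\section{Final remarks and open problems}\label{sec:final}

We have determined the order of magnitude of $c(n,k)$ for $k\ge n^{2/3+\varepsilon}$. For smaller $k$ we have not, since our only upper bound is the one that comes from domination. In the range $k\le n^{1/4}$, Meyniel's conjecture would give $c(n,k)=\Theta(\sqrt n)$. Our examples are consistent with that conjecture and do not decide it.

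In the range $n^{1/4}<k<n^{2/3}$ a polynomial gap would remain even then. For instance, at $k=\sqrt n$ we know only that $c(n,k)$ is $\Omega(n^{2/5})$ and $O(\sqrt n\,\ln n)$. It would be interesting to decide whether the exponents in the second line of Theorem~\ref{thm:main} are the right ones. The coefficient of the second term in Theorem~\ref{thm:large}\textbf{(b)} is also open.

Our constructions depend on edges with large intersections. They say nothing about \textit{linear} hypergraphs, in which two edges share at most one vertex, and we do not know the order of the largest cop number in that class.

We close by combining the two theorems. They show that, for growing $k$, the bound \eqref{eq:conj} can hold only when the edges miss very few vertices.

\begin{theorem}\label{thm:final}
Let $k=k(n)<n$ tend to infinity with $n$. Then $c(n,k)/\sqrt{n/k}\to\infty$ if and only if $n-k=n^{1-o(1)}$.
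\end{theorem}

\begin{proof}
By passing to subsequences, we may assume that $k$ stays in one of the following three ranges. If $k\le n^{3/4}$, then by Theorem~\ref{thm:main} the ratio is at least $2^{-14}\min\{k^{1/2},(nk)^{1/10},(n/k)^{1/2}\}$. If $n^{3/4}<k\le n/2$, then it is $\Omega(\ln n)$ by Theorem~\ref{thm:large}\textbf{(a)}. In these two ranges both conditions hold. If $k>n/2$, then Theorem~\ref{thm:large}\textbf{(a)} shows that the ratio has the order of
$$f(n,k)=\left(1-\frac{\ln(n-k)}{\ln n}\right)^{-1},$$
which tends to infinity exactly when $n-k=n^{1-o(1)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF}
\textsc{M. Aigner and M. Fromme}, \textit{A game of cops and robbers}, Discrete Applied Mathematics, 8 (1984), pp. 1--12.

\bibitem{BB}
\textsc{W. Baird and A. Bonato}, \textit{Meyniel's conjecture on the cop number: a survey}, Journal of Combinatorics, 3 (2012), pp. 225--238.

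\bibitem{BI}
\textsc{A. Berarducci and B. Intrigila}, \textit{On the cop number of a graph}, Advances in Applied Mathematics, 14 (1993), pp. 389--403.

\bibitem{BoBu}
\textsc{A. Bonato and A. Burgess}, \textit{Cops and Robbers on graphs based on designs}, Journal of Combinatorial Designs, 21 (2013), pp. 404--418.

\bibitem{BPTV}
\textsc{Cs. Bujt\'as, B. Patk\'os, Zs. Tuza, and M. Vizer}, \textit{The minimum number of vertices in uniform hypergraphs with given domination number}, arXiv:1603.03557.

\bibitem{D}
\textsc{G. Dias}, \textit{On Meyniel's conjecture in random hypergraphs}, arXiv:2606.27066.

\bibitem{EKLMS}
\textsc{J. Erde, M. Kang, F. Lehner, B. Mohar, and D. Schmid}, \textit{Catching a robber on a random $k$-uniform hypergraph}, arXiv:2307.15512.

\bibitem{F}
\textsc{P. Frankl}, \textit{Cops and robbers in graphs with large girth and Cayley graphs}, Discrete Applied Mathematics, 17 (1987), pp. 301--305.

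\bibitem{LP}
\textsc{L. Lu and X. Peng}, \textit{On Meyniel's conjecture of the cop number}, Journal of Graph Theory, 71 (2012), pp. 192--205.

\bibitem{NW}
\textsc{R. Nowakowski and P. Winkler}, \textit{Vertex-to-vertex pursuit in a graph}, Discrete Mathematics, 43 (1983), pp. 235--239.

\bibitem{P}
\textsc{P. Pra{\l}at}, \textit{When does a random graph have constant cop number?}, Australasian Journal of Combinatorics, 46 (2010), pp. 285--296.

\bibitem{PW}
\textsc{P. Pra{\l}at and N. Wormald}, \textit{Meyniel's conjecture holds for random graphs}, Random Structures \& Algorithms, 48 (2016), pp. 396--421.

\bibitem{Q}
\textsc{A. Quilliot}, \textit{Jeux et pointes fixes sur les graphes}, Th\`ese de 3\`eme cycle, Universit\'e de Paris VI, 1978.

\bibitem{SS}
\textsc{A. Scott and B. Sudakov}, \textit{A bound for the cops and robbers problem}, SIAM Journal on Discrete Mathematics, 25 (2011), pp. 1438--1442.

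\bibitem{SBLS}
\textsc{P. Siriwong, R. Boonklurb, H. Liu, and S. Singhun}, \textit{Cops and Robber on Cartesian products and some classes of hypergraphs}, arXiv:2107.11741.

\end{thebibliography}
\end{document}
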